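\documentclass[doublecol]{epl2}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\title{Exact transfer matrix study of magnetic dephasing
in a localized spin glass wire}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
We compute the correlation of conductance between two frozen spin
configurations in a wire much longer than its localization length, where the
one-loop theory does not apply. For an isotropic wire of the unitary class,
the joint evolution of the two transfer matrices is governed by a Gaudin
Hamiltonian. This yields the exact covariance of all their Lyapunov exponents,
for any number of channels and any overlap $q$. In a thick wire the correlation
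of $\ln g$ is a function of one scaling variable, which we obtain in closed
form. It connects the singlet Diffuson result to a non-perturbative cusp in
$\sqrt{1-q}$. We also show that the correlation increases with the overlap at
every length, which excludes an anomaly predicted for short wires.
}

\begin{document}

\maketitle

\section{Introduction}
The conductance of a phase coherent wire is a fingerprint of its disorder. When
part of this disorder comes from magnetic impurities frozen in a spin glass
state, the fingerprint changes with the spin configuration
\cite{AS,deVegvar,Capron}. Carpentier and Orignac proposed to use this
sensitivity to measure the overlap $q$ of two configurations \cite{CO}.
Fedorenko and Carpentier \cite{FC} then built a nonlinear sigma model for the
problem. They obtained the dephasing rates of the singlet and triplet Diffusons
and Cooperons, and the correlation of conductance at one loop. Landauer
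calculations support this description in the diffusive regime \cite{PC}.

The one-loop result requires the length $L$ of the wire to be small compared
with the localization length $\xi$. The difficulty for longer wires is most
severe when the two configurations are close. The singlet Diffuson then decays
over a length $L_s/\sqrt{1-q}$, where $L_s$ is the magnetic dephasing length.
This scale diverges as $q\to1$, and the expansion in diffusion modes fails when
it reaches $\xi$.

For one realization of disorder, localization is described by the
Dorokhov--Mello--Pereyra--Kumar (DMPK) equation \cite{D,MPK,Beenakker}, and
exact Lyapunov spectra have recently been obtained beyond that model
\cite{Grabsch}. Non-perturbative results also exist for the correlation of
conductance between two lengths \cite{Frahm} and for local correlations of
eigenfunctions at two energies \cite{SO}. Parametric correlations of $\ln g$ in
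the insulator have been studied numerically and within a resonant tunnelling
model \cite{MJP}. We know of no exact result for two multichannel localized
wires with partially correlated disorder.

In this Letter we solve this problem in the unitary class. The covariances are
derivatives of a generalized Lyapunov exponent, which we identify with an
eigenvalue of a Gaudin model \cite{Gaudin}. A theorem of Mukhin, Tarasov and
Varchenko \cite{MTV} turns this eigenvalue problem into a condition on an
ordinary differential equation, and the condition can be solved at the order we
need. The main results are eq.~(\ref{main}), which holds for any number of
channels, and its thick wire limit, eq.~(\ref{closed}).

\section{The transfer matrix model}
We consider a wire with $N$ channels, spin included, and set $n=2N$. In the spin
configuration $u$ its Hamiltonian is $-iv_F\Sigma\,\partial_x+V(x)+U_u(x)$. Here
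$\Sigma=\mathrm{diag}(\sigma_1,\dots,\sigma_n)$, with $\sigma_a=1$ for $a\le N$
and $\sigma_a=-1$ otherwise. The potentials $V$ and $U_u$ are independent
Hermitian Gaussian white noises with a $U(n)$ invariant law and scattering rates
$1/\tau_v$ and $1/\tau_s$. The potential $V$ is common to all configurations,
while $U_u$ and $U_{u'}$ have the correlation coefficient $q_{uu'}$. We write
\begin{gather*}
1/\tau_e=1/\tau_v+1/\tau_s,\qquad D=v_F^2\tau_e,\\
L_s=\sqrt{D\tau_s},\qquad \xi=4Nv_F\tau_e .
\end{gather*}
The overlap of the total potentials is $Q=1-(1-q)\tau_e/\tau_s$. We parametrize
it by
\begin{equation}
\epsilon=\sqrt{1-Q},\qquad \rho=\frac{1-\epsilon}{1+\epsilon}.
\end{equation}

This model keeps the singlet Diffuson, with its dephasing rate $(1-q)/\tau_s$.
It omits the other modes of ref.~\cite{FC}, which decay on the scale $L_s$ when
$q$ is close to $1$. It is thus intended for a spin glass wire with
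$L_s\ll\xi$ and $1-q\ll1$. Our results are exact for the model at any $q$. Their
application to a microscopic wire rests on the usual assumption of
universality, which we do not prove.

In terms of $t=2L/\xi$, the transfer matrices $M_u\in U(N,N)$ obey the
Stratonovich equation
\begin{gather}
dM_u=-i\Sigma\,dW_u\,M_u,\qquad M_u(0)=1,\label{sde}\\
\langle dW_{u,ab}\,dW_{u',cd}\rangle=Q_{uu'}\,\delta_{ad}\delta_{bc}\,dt .
\nonumber
\end{gather}
Each of them separately follows the DMPK equation. Let $K=U(N)\times U(N)$, and
let $Y_j$, $j=0,\dots,N-1$, be the matrix that exchanges the right and left
movers of channel $j$ and vanishes on the other channels. We decompose
$M=\kappa\exp(\sum_jx_jY_j)\kappa'$, with $\kappa,\kappa'\in K$ and
$0\le x_0\le\dots\le x_{N-1}$. The $x_j/t$ are the finite length Lyapunov
exponents. The conductance $g=\sum_j\cosh^{-2}x_j$ lies between $e^{-2x_0}$ and
$4Ne^{-2x_0}$. Our aim is to compute
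\begin{equation}
R_{jk}(Q)=\lim_{t\to\infty}\frac2t\,\Cov\big(x_j(M_1),x_k(M_2)\big).
\label{defR}
\end{equation}

It is convenient to use Iwasawa coordinates $h_j$. Let $v_j$ be the unit vector
with $Y_jv_j=v_j$, and set
\begin{equation}
\sum_{i\ge j}h_i=\ln\|Mv_{N-1}\wedge\dots\wedge Mv_j\| .
\end{equation}
The difference $\sum_{i\ge j}(x_i-h_i)$ lies between $0$ and
$-\ln|\det(v_i^\dagger\kappa'v_{i'})_{i,i'\ge j}|$. The law of $M$ is invariant
under conjugation by $K$, so $\kappa'$ can be taken Haar distributed. The upper
bound then has a finite second moment which does not depend on $t$. Hence $x_j$
can be replaced by $h_j$ in eq.~(\ref{defR}).

We introduce the generating function $F_\lambda(M)=\exp(2\sum_j\lambda_jh_j)$.
Its left translates are products of $F_\lambda$ with functions of the flag
spanned by $Mv_{N-1},Mv_{N-2},\dots,Mv_0$. These flags form a compact manifold
on which $K$ acts transitively. The generators $e_{ab}$ of $gl(n)$ act on
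functions of the flag as first order operators which depend linearly on
$\lambda$. This is the principal series representation, and $F_\lambda$
corresponds to its only $K$ invariant vector $|\lambda\rangle$. For integers
$0\le\lambda_0\le\dots\le\lambda_{N-1}$, which we simply call integer $\lambda$,
the vector $|\lambda\rangle$ generates the finite dimensional irreducible module
$V_\lambda$ of highest weight
\begin{equation*}
(\lambda_{N-1},\dots,\lambda_0,-\lambda_0,\dots,-\lambda_{N-1}),
\end{equation*}
by the Cartan--Helgason theorem \cite{Helgason}. For all $\lambda$ we have
$\sum_ae_{aa}=0$ and
\begin{equation}
C\equiv\sum_{a,b}e_{ab}e_{ba}=2\sum_j\lambda_j(\lambda_j+2j+1).
\end{equation}

Let $\Omega_{12}=\sum e^{(1)}_{ab}e^{(2)}_{ba}=\Omega_f+\Omega_b$, where the
forward scattering part $\Omega_f$ collects the terms with $\sigma_a=\sigma_b$.
The same restriction on $C$ gives the Casimir operator $C_f$ of $K$. The
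generator of the process (\ref{sde}) for two configurations is
\begin{equation}
\cG=\sum_{u=1,2}\big(\tfrac12C^{(u)}-C_f^{(u)}\big)+Q(\Omega_b-\Omega_f).
\end{equation}
For one configuration, $F_\lambda$ is an eigenfunction with eigenvalue $C/2$.
The $h_j-(j+\frac12)t$ are therefore independent Brownian motions of variance
$t/2$. We recover $\langle\ln g\rangle\simeq-t$ and $\mathrm{Var}\ln g\simeq2t$,
so that $R_{00}$ is the correlation coefficient of $\ln g$.

The growth rate of $\langle F_\lambda(M_1)F_\mu(M_2)\rangle$ is the leading
eigenvalue $E(\lambda,\mu)$ of $\cG$ on the product of two flag manifolds. For
$|Q|<1$ this operator is elliptic. At $\lambda=\mu=0$ it is a Markov generator,
with a simple isolated eigenvalue $0$. By the standard perturbation argument
\cite{BL}, $E$ is analytic near $\lambda=\mu=0$ and in $Q\in(-1,1)$, and its
derivatives give the cumulants per unit length. In particular
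$\partial_{\lambda_j}\partial_{\mu_k}E=2R_{jk}$ at $\lambda=\mu=0$.

The leading eigenvector is invariant under the simultaneous action of $K$ on
both flags. On such vectors $C_f^{(1)}=C_f^{(2)}=-\Omega_f$, and
$\cG=\frac12(C^{(1)}+C^{(2)})+2\epsilon\cH_0$, where
\begin{equation}
\cH_\delta=\frac{(1+\rho^2)\Omega_f+2\rho\,\Omega_b}{1-\rho^2}
-2\delta J^{(1)} .
\label{H}
\end{equation}
Here $J=\sum_{a\le N}e_{aa}$, and $\delta$ is an auxiliary parameter. Let
$\cE_\delta$ be the eigenvalue of $\cH_\delta$ obtained by perturbing
$|\lambda\rangle|\mu\rangle$ in powers of $\rho$. Then
\begin{equation}
R_{jk}=\epsilon\,\partial_{\lambda_j}\partial_{\mu_k}\cE_0
\big|_{\lambda=\mu=0}.
\label{RE}
\end{equation}
By analyticity in $Q$, it is enough to determine this quantity as a power series
in $\rho$.

\section{Mapping onto the Gaudin model}
We first justify the continuation from integer parameters. At $\rho=0$ we have
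$\cH_\delta=-C_f^{(1)}-2\delta J^{(1)}$. Each order of perturbation theory
involves finitely many representations of $K$. The energy denominators do not
depend on $\lambda$ and $\mu$. They do not vanish at $\delta=0$, because $C_f>0$
on every nontrivial representation. Let us call a series in $\rho$
\emph{regular} if each coefficient is a polynomial in $\lambda,\mu$ and a
rational function of $\delta$ which is finite at $\delta=0$. The eigenvalue
$\cE_\delta$ is regular, and so is its eigenvector $\psi$, normalized to have
unit component along $|\lambda\rangle|\mu\rangle$. Two regular series coincide
if they agree, order by order, for all integer $\lambda,\mu$ and all
sufficiently large integers $\delta$. No uncontrolled replica limit is therefore
involved.

For such integer parameters we add a third module $V^0$, of highest weight
$\omega=(d,\dots,d,0,\dots,0)$, where $d=\delta-N$ is repeated $N$ times. This
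adapts the known reduction of the rational Gaudin model to the trigonometric one
(see, {\it e.g.}, ref.~\cite{IKR}). Let $S$ be the space of highest weight
vectors of weight $\omega$ in $V^0\otimes V_\lambda\otimes V_\mu$. We map
$s\in S$ to its component $v$ along the highest weight vector of $V^0$. This map
identifies $S$ with the vectors $v\in V_\lambda\otimes V_\mu$ of weight zero
such that $e_{a,a+1}^{\,\omega_a-\omega_{a+1}+1}v=0$ for all $a$ \cite{PRV}. For
large $d$ these are exactly the $K$ invariant vectors.

An operator on $S$ built from the generators is transferred to $v$ by ordering
the factors $e^{(0)}_{ab}$. Those with $a>N\ge b$ are moved to the left and give
zero. Those with $a\le N<b$ are moved to the right, where they equal
$-e^{(1)}_{ab}-e^{(2)}_{ab}$. The remaining ones give $d$ if $a=b\le N$, and
zero otherwise. The result is polynomial in $d$.

We place the three modules at $w_0=0$, $w_1=\rho$ and $w_2=1/\rho$. The Gaudin
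Hamiltonians are $H_r=\sum_{r'\ne r}\Omega_{rr'}/(w_r-w_{r'})$. Using
$\sum_{a\le N<b}e_{ba}e_{ab}=\frac12(C-C_f)-NJ$, we find
\begin{equation*}
\Omega_{01}\to\delta J^{(1)}-\tfrac12C^{(1)}-\tfrac12\Omega_f
-\sum_{a\le N<b}e^{(1)}_{ba}e^{(2)}_{ab}.
\end{equation*}
The last sum is the part of $\Omega_b$ which lowers $J^{(1)}$ by one. Since
$\rho H_1=\Omega_{01}-\rho^2\Omega_{12}/(1-\rho^2)$, it follows that
\begin{equation}
\rho H_1\to-\tfrac12C^{(1)}
-\tfrac12\,\rho^{J^{(1)}}\cH_\delta\,\rho^{-J^{(1)}}.
\label{H1}
\end{equation}
For large $\delta$ the eigenvalue $0$ of $-C_f^{(1)}-2\delta J^{(1)}$ is simple.
Thus for small $\rho$ the vector $\rho^{J^{(1)}}\psi$ defines a nondegenerate
eigenvector of $H_1$. It is a common eigenvector of all operators on $S$ that
commute with $H_1$.

We now use two known results on the row determinant
\begin{equation}
\mathrm{rdet}\Big[\delta_{ab}\partial_w-\sum_r\frac{e^{(r)}_{ba}}{w-w_r}\Big]
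=\partial_w^n+\sum_{i=1}^nB_i\,\partial_w^{n-i}.
\label{rdet}
\end{equation}
First, the $B_i(w)$ commute with each other and with $gl(n)$ \cite{Talalaev}, so
a common eigenvector turns (\ref{rdet}) into a scalar differential operator.
Second, this gives a bijection between common eigenvectors in $S$, up to scale,
and monic operators with the following properties \cite[sect.~6]{MTV}. All
their solutions are rational, and their only finite singular points are the
$w_r$. The exponents at $w_r$ are $\Lambda_a+n-a$, where $\Lambda$ is the
highest weight placed there. The degrees at infinity are $\omega_a+n-a$. (The
theorem is stated for polynomial modules and polynomial solutions. The present
form follows by tensoring with powers of the determinant.)

Let $\cD$ be $w^n$ times the scalar operator of our eigenvector. We write it in
terms of $\theta=w\partial_w$ and expand it in the annulus $\rho<|w|<1/\rho$.
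The term of order $\rho^r$ contains only powers $w^m$ with $|m|\le r$. The
series is regular. Indeed, its coefficients are the components along
$|\lambda\rangle|\mu\rangle$ of transferred operators acting on
$\rho^{J^{(1)}}\psi$. These operators have degree at most $n$, so only terms
with $|J^{(1)}|\le n$ contribute.

As $\rho\to0$, site $2$ drops out of (\ref{rdet}) and sites $0$ and $1$ merge.
The eigenvector tends to that of $\Omega_{01}$ with the simple eigenvalue
$-C^{(1)}/2$. This is the vector in which $V^0\otimes V_\lambda$ is coupled to
$V^0$. The limiting operator is therefore that of $V^0$ alone:
\begin{equation}
\cD=p(\theta)\,p(\theta-\delta)+O(\rho),\qquad
p(x)=\prod_{a=0}^{N-1}(x-a).
\label{D0}
\end{equation}

The eigenvalue can be read from $\cD$. For a monic operator
$P=\theta^l+u_1\theta^{l-1}+u_2\theta^{l-2}+\cdots$ we define
\begin{equation}
I(P)=\big[\tfrac12u_1^2-u_2\big]_0 ,
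\end{equation}
where $[\ ]_0$ is the constant term in $w$. Expanding (\ref{rdet}) gives
$B_1=-Nd/w$ and
\begin{equation*}
B_2=\frac{\mathrm{const}}{w^2}-\sum_{r=1,2}\frac{C^{(r)}}{2(w-w_r)^2}
-\sum_{r=0}^2\frac{H_r}{w-w_r}.
\end{equation*}
Here and below, constants depend only on $N$ and $\delta$. In the annulus
$[w^2B_2]_0=\mathrm{const}-C^{(1)}/2-\rho H_1$. Together with eq.~(\ref{H1})
this yields
\begin{equation}
\cE_\delta=-2I(\cD)+\mathrm{const}.
\label{EI}
\end{equation}

Finally we use the fact that the solutions are rational. We look for solutions
of $\cD f_a=0$ of the form
\begin{equation}
f_a=w^a+\sum_{c\notin\{0,\dots,N-1\}}X_{ca}w^c,\qquad 0\le a<N,
\label{fa}
\end{equation}
with $X_{ca}=O(\rho)$. The $X_{ca}$ are fixed recursively, by division by
$p(c)p(c-\delta)$, and are thus regular. The components of $\cD f_a=0$ along
$w^0,\dots,w^{N-1}$ remain as constraints. For integer parameters all solutions
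are single valued on $|w|=1$. They have a basis, analytic in $\rho$, which tends
to the monomials $w^a$ and $w^{\delta+a}$. This basis can be normalized so that
its corrections contain none of these monomials. The constraints therefore hold
at every order $r<\delta-N$, where the powers $w^{\delta+a}$ are not yet
reached. Being regular, they hold identically. From now on $\lambda$, $\mu$ and
$\delta$ are indeterminates.

\section{Covariance of the Lyapunov exponents}
Let $A$ be the monic operator of order $N$ which annihilates the $f_a$, so that
$\cD=BA$. We denote by $\dagger$ the formal adjoint with
$\theta^\dagger=-\theta$, and set
\begin{equation*}
\tilde\cD=w^{\delta+N-1}\,\cD^\dagger\,w^{-\delta-N+1}.
\end{equation*}
This operator has the same limit (\ref{D0}), and it has rational solutions for
integer parameters. It therefore has solutions $\tilde f_a$ of the form
(\ref{fa}), which define an operator $\tilde A$. Now
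$\cD^\dagger=A^\dagger B^\dagger$, and $A^\dagger=p(-\theta)+O(\rho)$ is
injective on series in the powers $w^{m-\delta}$, $m\in\mathbb Z$. Hence
$B^\dagger$ annihilates $w^{-\delta-N+1}\tilde f_a$, and it is conjugate to
$(-1)^N\tilde A$ by this power of $w$.

A total derivative has no constant term. It follows that $I$ is additive on
products and is unchanged by $P\to(-1)^lP^\dagger$. Under $\theta\to\theta+s$ it
changes by $s[u_1]_0+ls^2/2$, and $[u_1]_0=-N(N-1)/2$ for $\tilde A$ by Abel's
formula for the Wronskian. We conclude that
\begin{equation}
I(\cD)=I(A)+I(\tilde A)+\mathrm{const}.
\label{split}
\end{equation}
All terms are regular, so this identity holds at $\delta=0$.

To evaluate $I(A)$ we form the matrix $\Phi_{ia}=\theta^if_a$, $0\le i,a<N$.
Then $(\theta\Phi)\Phi^{-1}$ is the companion matrix of $A$, whose square has
the trace $u_1^2-2u_2$. Lagrange interpolation gives
$\Phi_{ia}=\sum_{b=0}^{N-1}b^i\,\Gamma_{ba}\,w^a$, with
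\begin{equation}
\Gamma_{ba}=\delta_{ba}+\sum_cX_{ca}\,w^{c-a}\frac{p(c)}{(c-b)\,p'(b)} .
\label{Gamma}
\end{equation}
With $\Delta=\mathrm{diag}(0,\dots,N-1)$ we thus have
\begin{equation}
I(A)=\tfrac12\big[\tr(\Delta+\Gamma^{-1}\theta\Gamma)^2\big]_0 .
\end{equation}
We expand $\Gamma=1+\Gamma^\lambda+\Gamma^\mu+\Gamma^{\lambda\mu}+\cdots$, where
superscripts indicate the linear and bilinear terms. The term
$\Gamma^{\lambda\mu}$ enters the bilinear part of $I(A)$ only through a total
derivative, and drops out. What remains is
\begin{equation}
I^{\lambda\mu}=\Big[\tr\big\{\theta\Gamma^\lambda\,\theta\Gamma^\mu
-\Delta(\Gamma^\lambda\theta\Gamma^\mu+\Gamma^\mu\theta\Gamma^\lambda)\big\}
\Big]_0 .
\label{bil}
\end{equation}
We therefore need the solutions only for $\lambda=0$ or $\mu=0$.

Take $\lambda=0$, set $\nu_j=j+\mu_j$, and rescale $w$ so that $w_2=1$. The
space $S$ is one dimensional, so a single operator has the properties listed
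below eq.~(\ref{rdet}). It is
\begin{equation}
\cD=\frac{w^N}{(1-w)^{N+1}}
\prod_{j=0}^{N-1}\big[\mathcal L-\nu_j(\nu_j+1)\big]\,(1-w)^{1-N},
\label{one}
\end{equation}
with $\mathcal L=w^{-1}(1-w)^2\,\theta(\theta-\delta)$. Indeed, this operator is
monic. Its exponents at $0$ and its degrees at infinity are $a$ and $\delta+a$,
$0\le a<N$. Its exponents at $1$ are $N+\nu_j$ and $N-1-\nu_j$. Its kernel is
spanned by $(1-w)^{N-1}$ times
\begin{gather*}
{}_2F_1(-\nu_j,\nu_j+1;1-\delta;\eta),\\
w^\delta\,{}_2F_1(-\nu_j,\nu_j+1;1+\delta;\eta),
\end{gather*}
where $\eta=w/(w-1)$. These are rational for integer $\mu$ and large integer
$\delta$. The case $\mu=0$ is given by the same formula, with $\lambda$ in place
of $\mu$ and $w_1$ rescaled to $1$.

Since $[\theta(\theta-\delta)]^\dagger=w^{-\delta}\theta(\theta-\delta)w^\delta$,
the operator (\ref{one}) satisfies $\tilde\cD=\cD$. Thus $I(\tilde A)$ and
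$I(A)$ have the same bilinear part. By eqs.~(\ref{EI}) and (\ref{split}), the
bilinear part of $\cE_0$ is $-4I^{\lambda\mu}$.

We now set $\delta=0$. By Pfaff's transformation, the solutions of (\ref{one})
which are analytic at the origin are
\begin{equation}
y_j=(1-w)^{N-1-\nu_j}\sum_{i\ge0}\binom{\nu_j}{i}^{2}w^i .
\end{equation}
The terms with $i>j$ are of order $\mu_j^2$. Up to a polynomial of degree less
than $N$, the first order variation of $y_j$ is therefore
$-\mu_j\ln(1-w)\,y_j^0$, where $y_j^0$ is the value at $\mu=0$.

Let $\phi_j$ be the polynomials of degree $j$ which are orthonormal on
$\{0,\dots,N-1\}$ with unit weight. These are the discrete Chebyshev
polynomials,
\begin{equation*}
\phi_j(b)\propto{}_3F_2(-j,j+1,-b;1,1-N;1).
\end{equation*}
We insert this series into $\sum_b\phi_j(b)w^b/p'(b)$, and use
$1/p'(b)\propto(-1)^b\binom{N-1}{b}$ together with
\begin{equation*}
\sum_b\binom{N-1}{b}(-w)^b\frac{(-b)_i}{(1-N)_i}=(1-w)^{N-1}\eta^i .
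\end{equation*}
The sum is proportional to $y^0_j$. After a change of normalization we thus have
\begin{equation*}
y^0_j=\sum_{b=0}^{N-1}\frac{\phi_j(b)}{p'(b)}\,w^b,\qquad
w^a=p'(a)\sum_j\phi_j(a)\,y^0_j .
\end{equation*}
For $c\ge N$, the coefficient of $w^c$ in $-\ln(1-w)\,y^0_j$ is
$\sum_b\phi_j(b)/[p'(b)(c-b)]=\phi_j(c)/p(c)$. Restoring $w_2=1/\rho$, we obtain
to first order in $\mu$
\begin{equation}
X_{a+m,a}=\rho^m\,\frac{p'(a)}{p(a+m)}\,s_\mu(a,m),
\end{equation}
where $s_\mu(a,m)=\sum_k\mu_k\phi_k(a)\phi_k(a+m)$ if $a+m\ge N$, and
$s_\mu(a,m)=0$ otherwise.

At $\delta=0$ the operator $\mathcal L$ is invariant under $w\to1/w$. The
solutions for $\mu=0$ therefore follow from those for $\lambda=0$ by
$f_b(w)\to w^{N-1}f_{N-1-b}(1/w)$ and $\mu\to\lambda$. Using
$p(N-1-x)=(-1)^Np(x)$ in eq.~(\ref{Gamma}), we find
\begin{align}
\Gamma^\mu_{ba}&=\frac{p'(a)}{p'(b)}\sum_{m\ge1}
\frac{s_\mu(a,m)}{a+m-b}\,(\rho w)^m,\\
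\Gamma^\lambda_{ab}&=\frac{p'(b)}{p'(a)}\sum_{m\ge1}
\frac{s_\lambda(N-1-b,m)}{a+m-b}\,\Big(\frac\rho w\Big)^m .
\end{align}
In eq.~(\ref{bil}) the product of the $m$-th terms of these two series is
multiplied by $-m(a+m-b)$. We relabel $b\to N-1-b$ and substitute in
eq.~(\ref{RE}). This gives our main result:
\begin{align}
R_{jk}(Q)&=4\epsilon\sum_{m\ge1}\rho^{2m}\,c^{jk}_m,\label{main}\\
c^{jk}_m&=m\sum_{a,b}
\frac{\phi_j(a)\phi_j(a+m)\,\phi_k(b)\phi_k(b+m)}{a+b+m-N+1},\nonumber
\end{align}
where $a$ and $b$ run from $\max(0,N-m)$ to $N-1$. The coefficients grow at most
polynomially with $m$, so the series converges for $|\rho|<1$. By analyticity,
eq.~(\ref{main}) holds for all $-1<Q<1$.

For $N=1$ we have $c^{00}_m=1$ and $R_{00}=(1-\sqrt{1-Q})^2$. This case can be
checked directly. The relative phase $\alpha$ of the two flags has a generator
proportional to $(2-Q-Q\cos\alpha)\,\partial_\alpha^2$. Its stationary law is a
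Poisson kernel with $\langle\cos\alpha\rangle=\rho$. Hence
$R_{00}=Q\langle\cos\alpha\rangle=(1-\epsilon)^2$, as required.

\section{Correlation of conductance}
The conductance of a long wire is controlled by $x_0$, and $\phi_0=1/\sqrt N$.
For any number of channels, eq.~(\ref{main}) gives
\begin{gather}
\Cov(\ln g_1,\ln g_2)=\frac{4L}{\xi}\,R_{00}(Q)+o(L),\label{cov}\\
c^{00}_m=\frac m{N^2}\sum_{a,b=0}^{\min(m,N)-1}\frac1{|N-m|+1+a+b}.
\label{c00}
\end{gather}

This covariance determines the limiting joint law for any number of spin
configurations. Indeed, the $h_0(M_u)-t/2$ are continuous martingales. The
bracket of two of them is the integral of a bounded function of the two flags,
which form an ergodic process. Divided by $t$, it converges to
$R_{00}(Q_{uu'})/2$. By the martingale central limit theorem, the variables
$(\ln g_u+t)/\sqrt{2t}$ become jointly Gaussian, with covariance matrix
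$R_{00}(Q_{uu'})$.

We next take $N\to\infty$, after $L\to\infty$, at fixed
\begin{equation}
z=4N\epsilon=\frac{\xi}{L_s}\sqrt{1-q}.
\end{equation}
This is the ratio of the localization length to the dephasing length of the
singlet Diffuson. With $y=m/N$ we have $\rho^{2m}\to e^{-zy}$, while the sum in
eq.~(\ref{c00}) becomes a double integral. Since $0<c^{00}_m\le4$, dominated
convergence gives
\begin{equation}
R_{00}\to\cR(z)=z\int_0^\infty dy\,e^{-zy}c(y),
\label{laplace}
\end{equation}
where
\begin{multline}
c(y)=y\big[(1+y)\ln(1+y)+|1-y|\ln|1-y|\\
-2y\ln\max(y,1)\big].
\end{multline}
The integral can be expressed through the exponential integrals $E_1$ and
$\mathrm{Ei}$ and Euler's constant $\gamma_E$:
\begin{multline}
\cR(z)=-z\frac{d}{dz}\bigg\{\frac{(e^z-2)E_1(z)}{z^2}\\
+\frac{e^{-z}\,[\mathrm{Ei}(z)-2\ln z-2\gamma_E]}{z^2}\bigg\}.
\label{closed}
\end{multline}
Its limiting forms are
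\begin{align}
\cR&=\frac6{z^3}+\frac{20}{z^5}+O(z^{-7}),\label{large}\\
\cR&=1-\frac z2+\frac{z^2}6\Big(\ln z+\gamma_E+\frac14\Big)+O(z^3).
\label{small}
\end{align}

The tail (\ref{large}) can be compared with ref.~\cite{FC}. For
$L\gg L_c=L_s/\sqrt{1-q}$, the singlet Diffuson term of the one-loop correlation
is $\frac32(L_c/L)^3$. Dividing by $\langle g\rangle^2=(\xi/2L)^2$ gives a
relative covariance $6L_c^3/(L\xi^2)$ for the conductivity. Suppose that $\xi$,
which is proportional to the conductivity, has the same relative covariance.
Then $\ln g=-2L/\xi$ has the covariance $(4L/\xi)\,6/z^3$. This heuristic
argument plays no part in our derivation, but it reproduces both the power and
the coefficient of the first term of eq.~(\ref{large}).

The opposite limit is beyond the reach of the loop expansion. The function
$c(y)$ is singular at $y=1$, and its part at $y>1$ contributes to $\cR$ only
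through terms of order $e^{-z}$ at large $z$. At small $z$ this part dominates,
and eq.~(\ref{small}) gives
\begin{equation}
\lim_{L\to\infty}\frac{\langle(\ln g_1-\ln g_2)^2\rangle}{L}
\simeq\frac{4\sqrt{1-q}}{L_s},\qquad z\ll1 .
\end{equation}
The localization length has dropped out, and the dependence on the overlap is a
square root. The two conductances decorrelate once $1-q$ reaches $(L_s/\xi)^2$.

To read overlaps from conductances, one also needs the correlation to be
monotonic. This was found in perturbation theory in ref.~\cite{CO}, but
ref.~\cite{FC} predicts a reversed dependence for $L\lesssim L_s$. The question
is settled by Mehler's formula, a standard tool in the study of disorder chaos
\cite{Chatterjee}. Consider any sample with Gaussian magnetic disorder, in any
dimension, for instance the model of ref.~\cite{FC} on a lattice. At fixed $V$
we expand $g=\sum_rg^{(r)}$, where $g^{(r)}$ is the Hermite component of degree
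$r$ in $U$. Then
\begin{equation}
\Cov(g_1,g_2)=\mathrm{Var}\,g^{(0)}
+\sum_{r\ge1}q^r\,\big\langle(g^{(r)})^2\big\rangle .
\label{mehler}
\end{equation}
All coefficients are non-negative. The correlation is therefore convex and
strictly increasing on $0\le q\le1$, unless $g$ does not depend on $U$. For
exchange disorder in zero field, time reversal gives $g(V,-U)=g(V,U)$, so that
only even powers occur. The reversed dependence is thus excluded at every length
and every disorder strength. It is an artifact of the approximation used in
ref.~\cite{FC}.

The same expansion applies to $\ln g$ as a function of the total potential in
eq.~(\ref{sde}). It shows that $R_{00}$ is nondecreasing on $0\le Q<1$. Since
$R_{00}$ is analytic and not constant, it is strictly increasing. The test of
ultrametricity proposed in ref.~\cite{FC} compares the correlations between
three configurations. For non-negative overlaps it is therefore valid at all
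lengths, and in the localized regime eq.~(\ref{main}) can be inverted to give
the overlaps themselves.

\section{Conclusions}
We have obtained the exact covariance of the Lyapunov exponents of two localized
wires of the unitary class, for any number of channels and any overlap of their
disorders. This carries the theory of conductance correlations between spin
glass configurations beyond one loop. In a thick wire the correlation of $\ln g$
is the function (\ref{closed}) of $\xi\sqrt{1-q}/L_s$, which contains both the
perturbative tail and a square root cusp at $q=1$.

The explicit formulas require coherent transport over $L\gg\xi$. At $L\sim\xi$
we have only the general constraint (\ref{mehler}), and the crossover from the
orthogonal class at $L_s\sim\xi$ lies outside our model. On the other hand,
eq.~(\ref{EI}) holds to all orders in $\lambda$ and $\mu$, and an imaginary
$\delta$ in eq.~(\ref{H}) describes a difference of energy between the two
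wires. The same method should thus give access to higher joint cumulants and to
correlations in energy.

\end{document}
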